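\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\re}{Re}

\title[A nearly optimal bound on the dual volume]{A nearly optimal Weil-Petersson bound on the dual volume of quasi-Fuchsian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

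\begin{document}

\begin{abstract}
Let $M$ be a quasi-Fuchsian manifold of genus $g$, and let $d$ be the Weil-Petersson distance between the two boundary components of its convex core. Using a scalar curvature comparison, we bound the dual volume of the convex core by an explicit function of $g$ and $d$, which is at most $\sqrt{\pi}\,(g-1)^{1/2}d$ and at most $\frac23\pi^{1/4}(g-1)^{1/4}d^{3/2}$. The bound has the optimal order of magnitude for all $g$ and $d$. In every genus, both constants are within $2\%$ of the best possible ones.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout the paper, $\Sigma$ is a closed oriented surface of genus $g\geq 2$, and $A:=4\pi(g-1)$ is its hyperbolic area. Brock \cite{Bro03} compared the volume of the convex core $CM$ of a quasi-Fuchsian manifold $M\cong\Sigma\times\R$ with the Weil-Petersson distance between its conformal structures at infinity $c^\pm(M)$. He found that they agree up to additive and multiplicative constants depending on $g$. The upper bound has two explicit versions with no additive error. One is due to Schlenker and concerns the renormalized volume. The other is due to Mazzoli and concerns the dual volume. Our goal is to find out how large the dual volume can actually be.

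We first fix some notation. The \emph{dual volume} of a compact domain $\Omega\subset M$ with smooth boundary is
\[
\Vol^*(\Omega):=\Vol(\Omega)-\frac12\int_{\partial\Omega}H\dd a ,
\]
where $H$ is the sum of the principal curvatures, with the sign that makes it non-negative on convex domains. For the convex core, the integral is replaced by the length $L_\mu(m)$ of the bending lamination, so that $V_C^*(M):=\Vol(CM)-\frac12L_\mu(m)$. The two components of $\partial CM$ determine points $m^\pm(M)$ of the Teichm\"uller space $\Teich(\Sigma)$, and we write
\[
d(M):=d_\WP(m^-(M),m^+(M)),\qquad \delta(M):=d(M)/\sqrt A .
\]
Mazzoli \cite{Maz19} proved that
\begin{equation}\label{eq:mazzoli}
|V_C^*(M)|\leq C\,(g-1)^{1/2}\,d(M),\qquad C\approx 7.3459,
\end{equation}
and later that $V_C^*(M)\geq0$ \cite[Corollary 4.1]{Maz21}. We replace the linear function in \eqref{eq:mazzoli} by
\[
F(\delta):=\frac12\int_0^\delta\sqrt{1-e^{-2s}}\dd s=\frac12\Big(\arccosh e^\delta-\sqrt{1-e^{-2\delta}}\Big).
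\]

\begin{theoremx}\label{thm:A}
Every quasi-Fuchsian manifold $M\cong\Sigma\times\R$ satisfies
\[
|V_C^*(M)|\leq A\,F(\delta(M)).
\]
In particular,
\begin{equation}\label{eq:two}
|V_C^*(M)|\leq\min\Big\{\sqrt\pi\,(g-1)^{1/2}\,d(M),\ \ \tfrac23\,\pi^{1/4}(g-1)^{1/4}\,d(M)^{3/2}\Big\}.
\end{equation}
\end{theoremx}

So the constant in \eqref{eq:mazzoli} drops to $\sqrt\pi\approx1.7725$, and near the Fuchsian locus the exponent improves from $1$ to $3/2$. To see how much room is left, consider the best possible bound in genus $g$,
\[
E_g(\delta):=\sup\{V_C^*(M)/A \mid M\cong\Sigma\times\R \text{ quasi-Fuchsian},\ \delta(M)\leq\delta\}.
\]

\begin{theoremx}\label{thm:B}
There is a universal constant $c>0$ such that $c\,F(\delta)\leq E_g(\delta)\leq F(\delta)$ for all $g\geq2$ and all $\delta>0$. Moreover, for every $g\geq2$,
\[
\liminf_{\delta\to0}\frac{E_g(\delta)}{F(\delta)}>0.98,\qquad \liminf_{\delta\to\infty}\frac{E_g(\delta)}{F(\delta)}>0.98 .
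\]
\end{theoremx}

We do not determine the exact optimal constants in \eqref{eq:two}. The two theorems confine them, in every genus, to the following intervals.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
Inequality & In \cite{Maz19} & Optimal constant\\
\hline\hline
$V_C^*\leq C\,(g-1)^{1/2}\,d$ & $C\approx7.3459$ & $1.737<C<1.773$\\
\hline
$V_C^*\leq C\,(g-1)^{1/4}\,d^{3/2}$ & none & $0.869<C<0.888$\\
\hline
\end{tabular}
\end{center}

For comparison, Schlenker's inequality \cite{Sch13} for the renormalized volume reads
\[
V_R(M)\leq3\sqrt\pi\,(g-1)^{1/2}\,d_\WP(c^-(M),c^+(M)).
\]
It is observed in \cite[Section 3]{Maz19} that sharpening the local bending estimate used there cannot bring $C$ below $3\sqrt\pi$. The constant in Theorem \ref{thm:A} is one third of that value.

We obtain Theorem \ref{thm:A} as a limit of bounds for the dual volume $V_k^*(M)$ of the region between the two surfaces of constant Gaussian curvature $k\in(-1,0)$. Let $m_k^\pm(M)\in\Teich(\Sigma)$ be the classes of their induced metrics. The function $V_k^*$ takes a constant value $v_k$ on Fuchsian manifolds. For these regions the method gives an inequality whose constant is exactly optimal.

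\begin{theoremx}\label{thm:C}
For every $k\in(-1,0)$ and every quasi-Fuchsian manifold $M\cong\Sigma\times\R$,
\[
V_k^*(M)-v_k\leq\frac{d_\WP(m_k^-(M),m_k^+(M))^2}{4\sqrt{1+k}} .
\]
The constant is the best possible for every $k$ and every genus.
\end{theoremx}

The inequalities of \cite{Sch13} and \cite{Maz19} come from integrating a bound on the differential of the volume. We argue differently: we turn a Weil-Petersson geodesic into a metric of scalar curvature $-6$, and apply Perelman's volume comparison theorem. Two recent works are closest to this approach. Rudd \cite{Rud26} built metrics of scalar curvature $-6$ with minimal fibers on mapping tori. He used them to improve the inequality of Brock--Bromberg \cite{BB16} and Kojima--McShane \cite{KM18} between volume and Weil-Petersson translation length. McCormick \cite{McC26} proved a scalar curvature comparison for the dual volume of manifolds with spherical boundary, and we adapt his argument to our setting. The main new step is a construction of competitors with prescribed boundary metrics, together with an estimate of their dual volume that has no additive error. Their leaves first shrink and then expand. A gain in the boundary term pays for the non-uniformity of the Beltrami differential.

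\subsection*{Outline of the paper}
Section \ref{sec:prelim} fixes the normalization of the Weil-Petersson metric and recalls what we need about $k$-surfaces and scalar curvature. In Section \ref{sec:comparison} we show that a convex domain of $M$ has the least dual volume among mean convex metrics with scalar curvature $-6$ and the same boundary metric. In Section \ref{sec:upper} we construct the competitors, and prove Theorem \ref{thm:A} and the inequality of Theorem \ref{thm:C}. Section \ref{sec:sharp} contains the examples that prove Theorem \ref{thm:B} and the optimality in Theorem \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

Our normalization of the Weil-Petersson metric is the one of \cite[Section 1]{Maz19}. Let $h=\rho|\mathrm dz|^2$ be a hyperbolic metric. A tangent vector to $\Teich(\Sigma)$ at $h$ is represented by a unique tensor $\dot h=2\re\phi$, with $\phi$ a holomorphic quadratic differential \cite{Tro92}. Its harmonic Beltrami differential is $\nu=\bar\phi/\rho$, and its squared norm is $\|\phi\|^2:=\int_\Sigma|\nu|^2\dd a_h$. The eigenvalues of $\frac12h^{-1}\dot h$ are $\pm|\nu|$.

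A path of hyperbolic metrics $h_t$ is \emph{horizontal} if every $\dot h_t$ has this form. The area form is constant along such a path. Every smooth path in $\Teich(\Sigma)$ has a horizontal lift with prescribed initial metric: take any smooth lift, and remove the Lie derivative part of its velocity by an isotopy.

Let $\QF(\Sigma)$ be the space of marked quasi-Fuchsian structures on $\Sigma\times\R$. We use the following result of Labourie. For the convergence statements, see \cite[Section 4]{Maz19}.

\begin{theorem}[\cite{Lab91}]\label{thm:labourie}
Let $M\in\QF(\Sigma)$. Each component of $M\setminus CM$ is foliated by smooth strictly convex surfaces of constant curvature $k$, one for each $k\in(-1,0)$. The two $k$-surfaces bound a compact convex domain $M_k\cong\Sigma\times[0,1]$. Set $V_k^*(M):=\Vol^*(M_k)$, and let $m_k^\pm(M)$ be the classes of the induced metrics multiplied by $-k$. Then $V_k^*(M)\to V_C^*(M)$ and $m_k^\pm(M)\to m^\pm(M)$ as $k\to-1$.
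\end{theorem}

Now let $(I_t)_t$ be a smooth family of metrics on a closed surface $S$. Write $K$ and $\Delta$ for the curvature and the Laplacian of $I_t$, and set $B:=\frac12I_t^{-1}\dot I_t$ and $H:=\tr B$. The next two lemmas are the basis of Bartnik's quasi-spherical construction \cite{Bar93}; see also \cite{ST02}.

\begin{lemma}\label{lem:scalar}
Let $N$ be a smooth positive function. The scalar curvature $R_G$ of the metric $G=N^2\mathrm dt^2+I_t$ satisfies
\begin{equation}\label{eq:scalar}
\tfrac12(R_G+6)N^3=H\dot N-N^2\Delta N-(\dot H+H^2-\det B)N+(3+K)N^3 .
\end{equation}
\end{lemma}

\begin{proof}
The leaves have unit normal $n=N^{-1}\partial_t$ and shape operator $B/N$. The variation formula for the mean curvature and the Gauss equation give
\begin{align*}
\partial_t(H/N)&=-\Delta N-\tr(B^2)/N-N\Ric(n,n),\\
\Ric(n,n)&=\tfrac12R_G-K+\det B/N^2 .
\end{align*}
Eliminate $\Ric(n,n)$ and use $\tr(B^2)=H^2-2\det B$.
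\end{proof}

\begin{lemma}\label{lem:parabolic}
Let $P_0,P_1,P_2$ be smooth positive functions on $S\times[t_0,t_1]$. For every smooth positive initial value $N_0$, the equation
\[
P_0\dot N=N^2\Delta N+P_1N-P_2N^3
\]
has a unique smooth positive solution on $S\times[t_0,t_1]$. Its values lie in every compact interval that contains the values of $N_0$ and of $\sqrt{P_1/P_2}$.
\end{lemma}

\begin{proof}
The equation is parabolic, so it has a unique solution for a short time. The stated bounds follow from the maximum principle, and they keep the equation uniformly parabolic. The Krylov--Safonov and Schauder estimates \cite{Lie96} then bound all derivatives, so the solution extends to $t_1$.
\end{proof}

\section{A comparison theorem for the dual volume}\label{sec:comparison}

In this section we prove Proposition \ref{prop:comparison}, which reduces upper bounds on the dual volume to the construction of one Riemannian metric. The proof follows McCormick's treatment of spherical boundaries \cite{McC26}, which builds on work of Shi--Tam \cite{ST02} and of Reiris. To reach a closed manifold we use a theorem of Brooks, as Kent and Minsky do in \cite{KM14}.

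For a metric $G$ on a compact $3$-manifold $D$, we set
\[
\Sc(D,G):=\int_D\max\{-R_G/6,\,0\}^{3/2}\dd v_G .
\]
When $R_G=-6$, this is the volume of $G$. We rely on the following results.

\begin{itemize}
\item[(a)] (Perelman \cite{Per03}; see \cite[Section 2]{AST07}.) Let $Y$ be a closed hyperbolic $3$-manifold. Every metric on $Y$ with scalar curvature at least $-6$ has volume at least $\Vol(Y)$.
\item[(b)] (Brooks \cite{Bro86}.) Every convex co-compact Kleinian group has arbitrarily small quasiconformal deformations that are contained in co-compact discrete groups of isometries of $\Hyp^3$.
\item[(c)] (Agol \cite{Ago13}.) Finitely generated subgroups of the fundamental group of a closed hyperbolic $3$-manifold $Y$ are separable. By Scott's criterion \cite{Sco78}, if $M'\to Y$ is a covering with $\pi_1M'$ finitely generated, then every compact subset of $M'$ embeds in an intermediate finite cover of $Y$.
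\item[(d)] (Miao \cite[Proposition 3.1]{Mia02}.) Glue two Riemannian manifolds along a closed hypersurface, using normal collars. Suppose that the induced metrics agree, and that the mean curvatures agree for a common co-orientation. Then the glued metric is a uniform limit of $C^2$ metrics with uniformly bounded scalar curvature near the hypersurface, which differ from it only in neighborhoods shrinking to the hypersurface.
\end{itemize}

Statement (a) implies that
\begin{equation}\label{eq:perelman}
\Sc(Y,G)\geq\Vol(Y)\qquad\text{for every metric $G$ on $Y$.}
\end{equation}
Indeed, by (a) and scaling, $Y$ has no metric of non-negative scalar curvature. So the solution of the Yamabe problem gives $u>0$ such that $u^4G$ has scalar curvature $-6$, that is, $-8\Delta_Gu+R_Gu=-6u^5$. Multiplying by $u$, integrating and using H\"older's inequality, we get $\int u^6\leq\Sc(Y,G)^{2/3}(\int u^6)^{1/3}$. Hence $\Sc(Y,G)\geq\int u^6\geq\Vol(Y)$.

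\begin{lemma}\label{lem:compact}
Let $(M,G_0)$ be a quasi-Fuchsian manifold and $D\subset M$ a compact domain. If $G$ is a smooth metric on $M$ such that $G-G_0$ is supported in the interior of $D$, then $\Sc(D,G)\geq\Vol(D,G_0)$.
\end{lemma}

\begin{proof}
Write $M=\Hyp^3/\Gamma$, and assume first that $\Gamma$ lies in a co-compact discrete group. Let $\Lambda$ be a torsion-free, orientation-preserving subgroup of finite index in that group. Then $M':=\Hyp^3/(\Gamma\cap\Lambda)$ is a finite cover of $M$. By (c), the preimage $D'\subset M'$ of $D$ embeds isometrically in a closed hyperbolic manifold $Y$. Replace the metric of $Y$ on $D'$ by the lift of $G$. Inequality \eqref{eq:perelman} gives $\Sc(D',G)\geq\Vol(D',G_0)$, and we divide by the degree of the cover.

In general, (b) shows that $M$ is a limit in $\QF(\Sigma)$ of manifolds of this kind. We realize their metrics $G_n$ on $M$ so that $G_n\to G_0$ smoothly on compact sets. For large $n$, the first case gives $\Sc(D,G+G_n-G_0)\geq\Vol(D,G_n)$. Now let $n\to\infty$.
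\end{proof}

\begin{proposition}\label{prop:comparison}
Let $(M,G_0)$ be a quasi-Fuchsian manifold, and let $\Omega\subset M$ be a compact convex domain with smooth strictly convex boundary. Let $G$ be a smooth metric on $\Omega$ that induces the same metric on $\partial\Omega$ as $G_0$, and for which $\partial\Omega$ has mean curvature $H_G>0$. Then
\[
\Vol^*(\Omega)\leq\Sc(\Omega,G)-\frac12\int_{\partial\Omega}H_G\dd a .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: extension to the ends.} The normal exponential map identifies the exterior of $\Omega$ with $\partial\Omega\times[0,\infty)$, and there $G_0=\mathrm dr^2+I_r$. The operator $B$ is positive definite and tends to the identity as $r\to\infty$. The tensor $e^{-2r}I_r$ is a polynomial in $e^{-2r}$ that converges to a Riemannian metric. The Gauss equation, and \eqref{eq:scalar} with $N=1$, give
\begin{equation}\label{eq:end}
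K=\det B-1,\qquad \dot H+H^2=2+2\det B .
\end{equation}
By Lemma \ref{lem:parabolic}, there is a positive solution on $\partial\Omega\times[0,\infty)$ of
\begin{equation}\label{eq:outer}
H\dot N=N^2\Delta N+(2+\det B)(N-N^3),\qquad N|_{r=0}=H/H_G .
\end{equation}
The metric $N^2\mathrm dr^2+I_r$ has scalar curvature $-6$ by Lemma \ref{lem:scalar}, and it gives $\partial\Omega$ the mean curvature $H_G$.

\emph{Step 2: decay.} Choose $r_0$ such that $(2+\det B)/H\geq5/4$ for $r\geq r_0$. For $b>-1$, the function $n(r)=(1+be^{-5(r-r_0)/2})^{-1/2}$ solves $\dot n=\frac54(n-n^3)$. On $r\geq r_0$ it is therefore a subsolution of \eqref{eq:outer} if $b>0$, and a supersolution if $b<0$. The maximum principle gives $N-1=O(e^{-5r/2})$.

The function $v=N-1$ solves the linear equation
\[
H\dot v=N^2\Delta v-(2+\det B)N(N+1)\,v .
\]
The metrics $I_r$ have uniformly bounded geometry. By the Krylov--Safonov estimate, the coefficients are uniformly H\"older on parabolic cylinders of unit size. The interior Schauder estimate then yields
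\begin{equation}\label{eq:decay}
|N-1|+|\dot N|+|\Delta N|=O(e^{-5r/2}).
\end{equation}

\emph{Step 3: comparison of volumes.} Fix a smooth function $\xi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac12,\infty)$. For large $r_1$, put $\widehat N:=1+\xi(r-r_1)(N-1)$. Let $\widehat G$ be equal to $G$ on $\Omega$ and to $\widehat N^2\mathrm dr^2+I_r$ outside $\Omega$. Let $D$ be the $(r_1+1)$-neighborhood of $\Omega$.

The metric $\widehat G$ satisfies the hypotheses of (d) along $\partial\Omega$. After pulling $G$ back by a diffeomorphism of $\Omega$ that fixes the boundary, we may assume that the two normal collars form a smooth collar in $M$. We apply Lemma \ref{lem:compact} to the approximating metrics, which can be taken smooth, and pass to the limit. This gives $\Sc(D,\widehat G)\geq\Vol(D,G_0)$.

The shell $r_1\leq r\leq r_1+1$ has hyperbolic volume $O(e^{2r_1})$. On it, both $\widehat N-1$ and $R_{\widehat G}+6$ are $O(e^{-5r_1/2})$, by \eqref{eq:scalar} and \eqref{eq:decay}. So the shell contributes $O(e^{-r_1/2})$ to $\Sc(D,\widehat G)-\Vol(D,G_0)$. Letting $r_1\to\infty$, we obtain
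\begin{equation}\label{eq:mass}
\Sc(\Omega,G)-\Vol(\Omega)+\int_0^\infty\!\!\int_{\partial\Omega}(N-1)\dd a_r\dd r\geq0 .
\end{equation}

\emph{Step 4: monotonicity.} Let $J(r):=\frac12\int_{\partial\Omega}H(1-N^{-1})\dd a_r$. By \eqref{eq:decay}, $J(r)\to0$ as $r\to\infty$. From \eqref{eq:end} and \eqref{eq:outer} we get
\[
J'(r)=\int_{\partial\Omega}\Big(1-N+\tfrac12\det B\,(2-N-N^{-1})\Big)\dd a_r\leq-\int_{\partial\Omega}(N-1)\dd a_r .
\]
Hence the double integral in \eqref{eq:mass} is at most $J(0)=\frac12\int_{\partial\Omega}(H-H_G)\dd a$, which proves the statement.
\end{proof}

\section{Weil-Petersson geodesics and the dual volume}\label{sec:upper}

We now build metrics on $M_k$ to which Proposition \ref{prop:comparison} applies. Their leaves are rescalings of the hyperbolic metrics along a Weil-Petersson geodesic. We choose the scale factor that would give scalar curvature $-6$ with $N=1$ if the Beltrami differentials had constant modulus. We then correct $N$ by a parabolic equation, and show that the correction does not increase the dual volume.

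\subsection{The scale factor}

Fix $k\in(-1,0)$ and $\delta\geq0$. There are unique numbers $t_+\geq t_->0$ such that
\begin{equation}\label{eq:param}
\tanh t_+\tanh t_-=1+k,\qquad \cosh t_+=e^\delta\cosh t_- .
\end{equation}
Indeed, along the curve defined by the first equation, $\cosh t_+/\cosh t_-$ increases from $1$ to $\infty$. We define
\[
F_k(\delta):=\frac12\left(t_++t_--\frac{\sinh(t_++t_-)}{\cosh(t_+-t_-)}\right).
\]
Set $T:=\frac12(t_++t_-)$, $\tau:=t_+-t_-$, $q:=\frac12\tanh\tau$, and
\[
x(t):=\frac12+\frac{\cosh2t}{2\cosh\tau}=\frac{\cosh(\tau/2+t)\cosh(\tau/2-t)}{\cosh\tau},\qquad t\in[-T,T].
\]
The function $x$ is even and satisfies
\begin{equation}\label{eq:x}
x>\tfrac12,\qquad \ddot x=4x-2,\qquad \dot x^2=4(x^2-x+q^2),\qquad x(\pm T)=-1/k .
\end{equation}
Since $2q/x=\tanh(\tau/2+t)+\tanh(\tau/2-t)$ and $x=\frac12+\frac14\ddot x$, we also have
\begin{equation}\label{eq:integrals}
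\int_{-T}^T\frac qx\dd t=\delta,\qquad \int_{-T}^Tx\dd t-\dot x(T)=T-\tfrac12\dot x(T)=F_k(\delta).
\end{equation}

\subsection{The main estimate}

\begin{proposition}\label{prop:main}
Let $M\in\QF(\Sigma)$ and $k\in(-1,0)$, and set $\delta:=d_\WP(m_k^-(M),m_k^+(M))/\sqrt A$. Then $V_k^*(M)\leq A\,F_k(\delta)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the leaves.} The points $m_k^-(M)$ and $m_k^+(M)$ are joined by a minimizing Weil-Petersson geodesic \cite{Wol87}. By \eqref{eq:integrals}, we can parametrize it on $[-T,T]$ with speed $\sqrt A\,q/x(t)$. Let $h_t$ be a horizontal lift, with Beltrami differentials $\nu_t$, and put $I_t:=x(t)h_t$. The metrics $I_{\pm T}$ are isotopic to the induced metrics of the two $k$-surfaces. So we can identify $M_k$ with $\Sigma\times[-T,T]$ in such a way that they are equal to them.

We write $\langle\cdot\rangle$ for the mean over $\Sigma$ with respect to the area form of $h_t$, which does not depend on $t$. By our choice of speed, the function
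\[
f:=|\nu_t|^2-q^2/x^2
\]
satisfies $\langle f\rangle=0$ for every $t$. For the family $I_t$ we have
\[
K=-\frac1x,\qquad H=\frac{\dot x}x,\qquad \det B=\frac{\dot x^2}{4x^2}-|\nu_t|^2 .
\]
By \eqref{eq:x}, this gives $\dot H+H^2-\det B=3-1/x+f$. For $G=N^2\mathrm dt^2+I_t$, Lemma \ref{lem:scalar} becomes
\begin{equation}\label{eq:innerscalar}
\tfrac x2(R_G+6)N^3=\dot x\dot N-N^2\Delta_{h_t}N-(3x-1)(N-N^3)-xfN .
\end{equation}

\emph{Step 2: the function $N$.} The coefficient $\dot x$ vanishes at $t=0$, so we use a cut-off there. For small $\eta>0$, let $\xi\colon\R\to[0,1]$ be smooth, equal to $0$ on $[-\eta,\eta]$ and to $1$ outside $[-2\eta,2\eta]$. Consider the equation
\begin{equation}\label{eq:inner}
\dot x\dot N=N^2\Delta_{h_t}N+(3x-1)(N-N^3)+\xi(t)\,xfN .
\end{equation}
The constant $N=1$ solves it on $[-\eta,\eta]$. Since $x>\frac12$ and $q<\frac12$, we have
\[
3x-1+\xi xf\geq3x-1-q^2/x>0 .
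\]
Moreover $\dot x$ has the sign of $t$. We can therefore apply Lemma \ref{lem:parabolic} forwards from $t=\eta/2$ and backwards from $t=-\eta/2$. This gives a smooth positive solution on $\Sigma\times[-T,T]$, equal to $1$ for $|t|\leq\eta$. It lies between two positive constants that do not depend on $\eta$.

By \eqref{eq:innerscalar}, $R_G+6=-2(1-\xi)f/N^2$. This function is bounded independently of $\eta$ and vanishes for $|t|\geq2\eta$. Hence $\Sc(M_k,G)=\Vol(M_k,G)+O(\eta)$. Both boundary components have mean curvature $H_G=\dot x(T)/(x(T)N)>0$. Proposition \ref{prop:comparison} gives
\begin{equation}\label{eq:action}
\frac{V_k^*(M)}A\leq\int_{-T}^Tx\langle N\rangle\dd t-\frac{\dot x(T)}2\Big(\langle N^{-1}\rangle(T)+\langle N^{-1}\rangle(-T)\Big)+O(\eta).
\end{equation}

\emph{Step 3: the estimate.} Put $y(t):=\langle\log N\rangle$ and $w(t):=\langle N^2\rangle-1$. The pointwise inequalities $2\log N\leq N^2-1$, $2N\leq1+N^2$ and $N^{-1}\geq1-\log N$ imply
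\begin{equation}\label{eq:elementary}
2y\leq w,\qquad \langle N\rangle\leq1+\tfrac12w,\qquad \langle N^{-1}\rangle\geq1-y .
\end{equation}
Divide \eqref{eq:inner} by $N$ and take the mean. The term containing $f$ disappears, and we find
\[
\dot x\dot y=-\langle|\nabla N|^2\rangle-(3x-1)w\leq-(3x-1)w .
\]
Since $\ddot x=4x-2>0$, it follows that
\[
\frac{\mathrm d}{\mathrm dt}(\dot xy)\leq(2x-1)w-(3x-1)w=-xw .
\]
We integrate this and use \eqref{eq:elementary}. The two terms of \eqref{eq:action} satisfy
\begin{align*}
\int_{-T}^Tx\langle N\rangle\dd t&\leq\int_{-T}^Tx\dd t-\frac{\dot x(T)}2\big(y(T)+y(-T)\big),\\
-\frac{\dot x(T)}2\Big(\langle N^{-1}\rangle(T)+\langle N^{-1}\rangle(-T)\Big)&\leq-\dot x(T)+\frac{\dot x(T)}2\big(y(T)+y(-T)\big).
\end{align*}
The terms in $y$ cancel in the sum. By \eqref{eq:integrals}, $V_k^*(M)/A\leq F_k(\delta)+O(\eta)$, and we let $\eta\to0$.
\end{proof}

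\subsection{The proofs of the upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $V_C^*\geq0$ by \cite[Corollary 4.1]{Maz21}, only an upper bound is needed. Let $k\to-1$ in Proposition \ref{prop:main}. By Theorem \ref{thm:labourie}, $V_k^*(M)\to V_C^*(M)$ and $\delta\to\delta(M)$. In \eqref{eq:param} we have $\tanh^2t_-\leq1+k$. So $t_-\to0$ and $t_+\to t_\infty:=\arccosh e^{\delta(M)}$. Therefore
\[
F_k(\delta)\longrightarrow\tfrac12(t_\infty-\tanh t_\infty)=F(\delta(M)).
\]
Finally, $1-e^{-2s}\leq\min\{1,2s\}$ gives $F(\delta)\leq\min\{\frac12\delta,\frac{\sqrt2}3\delta^{3/2}\}$. With $A=4\pi(g-1)$, this is \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:C}]
Define $\varepsilon>0$ by $\tanh^2\varepsilon=1+k$. If $M$ is Fuchsian, then $M_k$ is the $\varepsilon$-neighborhood of the totally geodesic surface. Hence $v_k=A(\varepsilon-\frac12\sinh2\varepsilon)=A\,F_k(0)$.

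Put $p_\pm:=\tanh t_\pm$. Then $2F_k=t_++t_--(p_++p_-)/(1-p_+p_-)$, and the product $p_+p_-=1+k$ does not depend on $\delta$. Differentiating, we obtain
\[
2\dd F_k=\frac{p_+-p_-}{1-p_+p_-}\,(p_+\dd t_+-p_-\dd t_-)=\tanh\tau\dd\delta .
\]
By the concavity of $\tanh$ on $[0,\infty)$,
\[
\delta=\int_{t_-}^{t_+}\tanh t\dd t\geq\tau\,\frac{p_++p_-}2\geq\tau\sqrt{1+k}.
\]
Thus $F_k'(\delta)\leq\delta/(2\sqrt{1+k})$, and $F_k(\delta)-F_k(0)\leq\delta^2/(4\sqrt{1+k})$. Proposition \ref{prop:main} concludes the proof.
\end{proof}

\section{The sharpness of the bounds}\label{sec:sharp}

This section describes three families of examples. The first two have genus $2$ and prove Theorem \ref{thm:B}. The third one completes the proof of Theorem \ref{thm:C}. We will use that $F(\delta)\sim\frac{\sqrt2}3\delta^{3/2}$ as $\delta\to0$, and that $F(\delta)\sim\frac12\delta$ as $\delta\to\infty$.

Let $Q(s)$ be the hyperbolic quadrilateral with sides $1,2,3,4$ in cyclic order, angle $\pi/3$ between sides $1$ and $2$, three right angles, and side $3$ of length $s$. Its area is $\pi/6$. By \cite[Theorem 2.3.1]{Bus92}, the length $s'$ of side $4$ satisfies
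\begin{equation}\label{eq:lambert}
\sinh s\,\sinh s'=\tfrac12 .
\end{equation}
Map the reflection group of $Q(s)$ onto $S_3\times\Z/2\times\Z/2$, by sending the first two reflections to distinct transpositions and the last two to the generators of the factors $\Z/2$. The kernel is torsion-free and preserves the orientation. It defines a surface $X(s)$ of genus $2$, tiled by $24$ copies of $Q(s)$. This surface is a regular cover of degree $12$ of the orbifold $\mathcal O=S^2(2,2,2,3)$.

\subsection{Small distances}

\begin{proposition}\label{prop:small}
We have $\liminf_{\delta\to0}E_2(\delta)/F(\delta)>0.98$.
\end{proposition}

\begin{proof}
The sides of type $3$ form a simple geodesic multicurve $\alpha$ on $X(s)$, of length $L_\alpha=12s$. The sides of type $4$ form a multicurve $\beta$. Let $s_0$ be the value of $s$ for which $s=s'$. Then $\cosh2s_0=2$ and $\tanh s_0=1/\sqrt3$.

\emph{Step 1: the manifolds.} For $\theta\in(0,\pi)$, consider a combinatorial cube with a top face, a bottom face, and lateral faces $W_1,\dots,W_4$. We prescribe the dihedral angle $\pi/3$ between $W_1$ and $W_2$. We prescribe $(\pi-\theta)/2$ between the top and $W_3$, and between the bottom and $W_4$. All other angles are right. By Andreev's theorem, these angles are realized by a unique compact hyperbolic polyhedron, called a Lambert cube; see \cite{Kel89}.

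Its top face is $Q(s)$ for some $s$. By uniqueness, the cube has a symmetry that exchanges the top with the bottom and $W_3$ with $W_4$. So the bottom face is $Q(s')$. The face $W_4$ has three right angles and an angle $(\pi-\theta)/2$. Its top side is adjacent to this angle and has length $s'$, while its bottom side has length $s$. By \cite[Theorem 2.3.1]{Bus92},
\[
\cosh s=\cosh s'\,\cos(\theta/2).
\]
Together with \eqref{eq:lambert}, this shows that $s$ and $s'$ are analytic in $\theta$, with
\[
s=s_0-\tfrac{\sqrt3}{16}\theta^2+O(\theta^4),\qquad s'=s_0+\tfrac{\sqrt3}{16}\theta^2+O(\theta^4).
\]

Glue $24$ cubes along their lateral faces, following the tiling of $X(s)$. We obtain a hyperbolic structure on $\Sigma\times[0,1]$ with convex boundary. The boundary is totally geodesic except along $\alpha$ on the top and $\beta$ on the bottom, where it is bent by the angle $\theta$. This is the convex core of a quasi-Fuchsian manifold $M_\theta$, with $m^+=X(s)$, $m^-=X(s')$ and $L_\mu(m)=24\theta s$.

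The Schl\"afli formula gives $\mathrm d\Vol(CM_\theta)=12s\dd\theta$, hence $\mathrm dV_C^*=-12\theta\dd s$. By Theorem \ref{thm:A}, $V_C^*(M_\theta)\to0$ as $\theta\to0$. Therefore $V_C^*(M_\theta)\sim\frac{\sqrt3}2\theta^3$.

The curve $s\mapsto X(s)$ is the fixed locus of the deck group, which acts on $\Teich(\Sigma)$ by isometries and preserves $L_\alpha$. So the gradient $\nabla L_\alpha$ is tangent to this curve, and the curve has speed $12/\|\nabla L_\alpha\|$. Let $n$ be the value of $\|\nabla L_\alpha\|$ at $X(s_0)$. Then $d(M_\theta)\sim\frac{3\sqrt3}{2n}\theta^2$. Since $A=4\pi$, we find
\begin{equation}\label{eq:ratio}
\lim_{\theta\to0}\left(\frac{V_C^*(M_\theta)}{A\,F(\delta(M_\theta))}\right)^4=\frac{n^6}{108\pi}.
\end{equation}

\emph{Step 2: a lower bound on $n$.} Riera's formula \cite{Rie05} states that
\[
n^2=\frac2\pi\Big(L_\alpha+\sum_\gamma\mathcal R(u_\gamma)\Big),\qquad \mathcal R(u):=u\log\frac{u+1}{u-1}-2\geq\frac2{3u^2}.
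\]
Here $\gamma$ runs over the oriented geodesic arcs that meet $\alpha$ orthogonally at both ends, and $u_\gamma$ is the hyperbolic cosine of the length of $\gamma$. As in \cite{BB20}, we estimate the sum by listing some of its terms.

The multicurves $\alpha$ and $\beta$ cross at six points. They cut $X(s_0)$ into four regular right-angled hexagons, whose edges have length $l=2s_0$, with $\cosh l=2$. There are $12$ ways of leaving $\alpha$ along an edge of $\beta$. Each of them gives the following arcs.
\begin{itemize}
\item Follow $\beta$ for one, two or three edges. This gives $u=2,7,26$.
\item Follow $\beta$ for $i$ edges, turn left or right, follow $\alpha$ for $j$ edges, turn the opposite way, and follow $\beta$ for $i'$ edges. The orthogonal arc in this homotopy class has
\[
u=\cosh il\,\cosh i'l+\sinh il\,\sinh i'l\,\cosh jl .
\]
For $(i,j,i')=(1,1,1),(1,2,1),(1,1,2),(2,1,1)$ we get $u=10,25,38,38$, each twice.
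\end{itemize}
These arcs are distinct. Indeed, in the universal cover each path consists of the common perpendiculars between the successive lifts of $\alpha$ that it meets, joined along those lifts. It is therefore determined by the first and the last lift.

There are also $12$ arcs that leave $\alpha$ at the midpoint of an edge and cross two hexagons along their axes of symmetry. Opposite edges of a hexagon are at distance $\arccosh(\sinh^2l)=\arccosh3$, so these arcs have $u=17$. Altogether,
\begin{align*}
\frac{\pi n^2}{24}&\geq s_0+(2\log3-2)+\frac23\Big(\frac1{7^2}+\frac2{10^2}+\frac1{17^2}+\frac2{25^2}+\frac1{26^2}+\frac4{38^2}\Big)\\
&>0.6584+0.1972+0.0342>0.889 .
\end{align*}
The limit \eqref{eq:ratio} thus exceeds $128\cdot0.889^3/\pi^4>0.923>0.98^4$. The statement follows, because $\delta(M_\theta)$ takes all small positive values.
\end{proof}

\subsection{Large distances}

Let $\psi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on the torus $\R^2/\Z^2$, and let $\lambda=(3+\sqrt5)/2$ be its largest eigenvalue. We give the origin the cone angle $4\pi/3$. The torus then has hyperbolic area $A_0:=2\pi/3$, and its quotient by $-\mathrm{id}$ is the orbifold $\mathcal O$. The cone structures in the next lemma go back to Thurston \cite{Thu79}; see also \cite{HPS01}.

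\begin{lemma}\label{lem:cone}
The mapping torus of $\psi$ has a hyperbolic cone structure, with angle $4\pi/3$ along the orbit of the origin, on which $-\mathrm{id}$ acts isometrically. Its volume $V_0$ satisfies $V_0>0.927\cdot A_0/2$.
\end{lemma}

\begin{proof}
The complement of the orbit of the origin is the figure-eight knot complement, and its monodromy triangulation has two ideal tetrahedra. The involution preserves each tetrahedron and permutes its vertices by a double transposition. So it acts isometrically for any choice of shapes. By \cite[Chapter 4]{Thu79}, shapes $z,z'$ in the upper half-plane define a hyperbolic structure when $z(1-z)z'(1-z')=1$. The holonomies of the longitude and of the meridian then have derivatives $z^2(1-z)^2$ and $z'(1-z)$.

For $\omega\in[0,2\pi)$, let $z$ be the root of $z(1-z)=e^{i\omega/2}$ in the upper half-plane, and put $z':=1-\bar z$. The value $\omega=0$ gives the complete structure. For $\omega>0$, the completion is a cone structure on the mapping torus with angle $\omega$. Its singular geodesic has length $\ell(\omega)=\big|\log|1-z|^2\big|$. Since $|z|\,|1-z|=1$, we have
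\[
\cosh\ell(\omega)=\frac{|z|^2+|1-z|^2}2=\frac{1+|2z-1|^2}4=\frac{1+\sqrt{17-8\cos(\omega/2)}}4 .
\]
As $\omega\to2\pi$, both tetrahedra become flat. The Schl\"afli formula therefore gives
\[
V_0=\frac12\int_{4\pi/3}^{2\pi}\ell(\omega)\dd\omega .
\]
On this interval, $\ell$ is a concave function of $b:=-\cos(\omega/2)\in[\frac12,1]$. It exceeds $0.862$ at $b=\frac12$ and $0.962$ at $b=1$. Hence $\ell\geq0.862+0.2\,(b-\frac12)$. The mean of $b$ over the interval is $3\sqrt3/(2\pi)>0.826$, so the mean of $\ell$ exceeds $0.927$.
\end{proof}

\begin{lemma}\label{lem:speed}
Let $|\mathrm d\zeta|^2$ be a flat metric of area $1$ on the torus. Let $A_0\,\sigma\,|\mathrm d\zeta|^2$ be the conformal hyperbolic metric with cone angle $4\pi/3$ at the origin. Then $\int\sigma^{-1}\geq1.04$, where the integral is taken with respect to the flat area.
\end{lemma}

\begin{proof}
We have $\int\sigma=1$. So $\int\sigma^{-1}=1+\kappa^2$, where $\kappa:=\|\sigma^{1/2}-\sigma^{-1/2}\|_2$. The inequality $|\log\sigma|\leq|\sigma^{1/2}-\sigma^{-1/2}|$ gives $\|\log\sigma\|_2\leq\kappa$, and Cauchy--Schwarz gives $\|\sigma-1\|_1\leq\kappa$. The curvature equation says that every smooth function $\varphi$ satisfies
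\[
\int\log\sigma\,\Delta\varphi=2A_0\Big(\int\sigma\varphi-\varphi(0)\Big).
\]
By approximation with partial sums, this also holds for
\[
\varphi(\zeta):=\sum_{v\neq0}(2\pi|v|)^{-4}\cos(2\pi\,v\cdot\zeta),
\]
where $v$ runs over the dual lattice. This function has mean zero, and $Z:=\varphi(0)$ is equal to both $\|\varphi\|_\infty$ and $\|\Delta\varphi\|_2^2$. Therefore
\[
2A_0Z=2A_0\int(\sigma-1)\varphi-\int\log\sigma\,\Delta\varphi\leq\big(2A_0Z+\sqrt Z\big)\kappa .
\]
By Rankin's theorem \cite{Ran53}, the hexagonal lattice minimizes $\sum_{v\neq0}|v|^{-4}$ among lattices of covolume $1$. The minimum is $\frac34\sum_{(i,j)\neq0}(i^2+ij+j^2)^{-2}=5.783\ldots$ Hence $2A_0\sqrt Z\geq\sqrt{5.78}/(3\pi)>\frac14$, and so $\kappa>\frac15$.
\end{proof}

\begin{proposition}\label{prop:large}
We have $\liminf_{\delta\to\infty}E_2(\delta)/F(\delta)>0.98$.
\end{proposition}

\begin{proof}
Let $\Sigma\to\mathcal O$ be the genus $2$ cover described above, so that $A=6A_0$. Some power $\psi^j$ of the map induced on $\mathcal O$ lifts to a pseudo-Anosov map $\Psi$ of $\Sigma$. The quotient of the cone manifold of Lemma \ref{lem:cone} by $-\mathrm{id}$ is a hyperbolic orbifold, and the mapping torus $Y_\Psi$ covers it with degree $12j$. Hence
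\[
\Vol(Y_\Psi)=6jV_0>0.927\cdot jA/2 .
\]

The Teichm\"uller axis of $\Psi$ is lifted from the family of flat tori obtained by stretching along the eigendirections of $\psi$. Its period is $j\log\lambda$. In a suitable flat coordinate, its unit tangent vector is the Beltrami differential $\mathrm d\bar\zeta/\mathrm d\zeta$. This vector is invariant under the deck group of $\Sigma\to\mathcal O$, and the invariant holomorphic quadratic differentials are the multiples of $\mathrm d\zeta^2$. So its Weil-Petersson norm is its pairing with $\mathrm d\zeta^2$ divided by $\|\mathrm d\zeta^2\|$. On $\Sigma$ the pairing equals $6$, and $\|\mathrm d\zeta^2\|^2=6A_0^{-1}\int\sigma^{-1}$. By Lemma \ref{lem:speed}, the norm is at most $\sqrt{A/1.04}$.

Fix $X$ on the axis, and let $M_n$ be the quasi-Fuchsian manifold with conformal structures at infinity $\Psi^{-n}X$ and $\Psi^nX$. We use three known facts. First, $\Vol(CM_n)-2n\Vol(Y_\Psi)$ is bounded \cite[Theorem 1.1]{BB16}; see also \cite{KM18}. Second, the bending lamination of each boundary component has length at most $6\pi|\chi(\Sigma)|$ \cite{BBB19}. Third, the Teichm\"uller distance between $m^\pm$ and $c^\pm$ is universally bounded by Sullivan's theorem \cite{EM87}, and $d_\WP$ is at most $\sqrt A$ times the Teichm\"uller distance \cite{Lin74}. These facts give
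\[
\frac{V_C^*(M_n)}A\geq0.927\,nj-O(1),\qquad \delta(M_n)\leq\frac{2nj\log\lambda}{\sqrt{1.04}}+O(1).
\]
The function $E_2$ is non-decreasing, and $\log\lambda<0.9625$. So the lower limit is at least $0.927\sqrt{1.04}/0.9625>0.98$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorem \ref{thm:A} gives $E_g\leq F$. A surface of genus $g$ covers a surface of genus $2$. Passing to a finite cover preserves $V_C^*/A$ and multiplies Weil-Petersson lengths of paths by the square root of the degree, so it does not increase $\delta$. Hence $E_g\geq E_2$, and the two lower limits follow from Propositions \ref{prop:small} and \ref{prop:large}. Finally, $E_2$ is non-decreasing, and it is positive by Proposition \ref{prop:small}. So $E_2/F$ is also bounded away from zero on every compact subinterval of $(0,\infty)$.
\end{proof}

\subsection{Constant Gaussian curvature surfaces}

\begin{proof}[Proof of the optimality in Theorem \ref{thm:C}]
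Fix a hyperbolic metric $h$ on $\Sigma$ and a holomorphic quadratic differential $\phi\neq0$. By \cite{Uhl83}, for small $s$ there is a smooth family of quasi-Fuchsian manifolds $M(s)$ containing a minimal surface with induced metric $e^{2u_s}h$ and second fundamental form $s\re\phi$. Here $u_s=O(s^2)$. If $B_s$ is the shape operator, the metric of $M(s)$ is
\[
\mathrm dr^2+e^{2u_s}h\big((\cosh r+\sinh r\,B_s)\,\cdot\,,(\cosh r+\sinh r\,B_s)\,\cdot\,\big).
\]
By Gauss--Bonnet, the minimal surface has area $A-b$, where $b=-\int\det B_s\dd a=s^2\|\phi\|^2+O(s^4)$. The level $r$ then has area $a(r)=A\cosh^2r-b\cosh2r$.

Let $\tanh^2\varepsilon=1+k$. The slab $|r|\leq\varepsilon$ has dual volume
\[
\int_{-\varepsilon}^\varepsilon a(r)\dd r-a'(\varepsilon)=v_k+b\sinh2\varepsilon .
\]
Its boundary has curvature $k+O(s^2)$. At $s=0$, the linearization of the curvature under normal variations is a non-zero multiple of $2-\Delta_h$, which is invertible. By the implicit function theorem, there are surfaces of curvature $k$ of the form $\pm r=\varepsilon+f^\pm$, with $f^\pm=O(s^2)$. They are the leaves of Theorem \ref{thm:labourie}, by the maximum principle. Their induced metrics are $\cosh^2\varepsilon\,(h\pm2s\tanh\varepsilon\re\phi)+O(s^2)$, so that
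\begin{equation}\label{eq:dk}
d_\WP(m_k^-,m_k^+)=2|s|\tanh\varepsilon\,\|\phi\|+O(s^2).
\end{equation}

Each $k$-surface has area $A\cosh^2\varepsilon$. The first variation of the area therefore gives
\[
2\tanh\varepsilon\int f^\pm\dd a=b\cosh2\varepsilon+O(s^3).
\]
An outward normal variation $f$ changes $\int H\dd a$ by $\int f(2+2\det B)\dd a$ to first order. It thus changes the dual volume by $-\int f\det B\dd a$. On the boundary of the slab, $\det B=\tanh^2\varepsilon+O(s^2)$. We conclude that
\[
V_k^*(M(s))-v_k=b\,(\sinh2\varepsilon-\tanh\varepsilon\cosh2\varepsilon)+O(s^3)=s^2\tanh\varepsilon\,\|\phi\|^2+O(s^3).
\]
By \eqref{eq:dk}, the ratio of the two sides of the inequality in Theorem \ref{thm:C} tends to $1$ as $s\to0$.
\end{proof}

\end{document}
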